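# An elementary PTAS for subset TSP in minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le proved that subset TSP has a polynomial-time approximation scheme in edge-weighted graphs excluding a fixed minor. We give a short, deterministic, self-contained proof. It uses neither the Robertson–Seymour structure theorem nor hierarchical clustering. The main new step bounds the weight of a spanner by a simple potential: the length of the shortest tree that passes near every terminal.

## 1. Introduction

Let $G$ be a graph with nonnegative rational edge lengths, and let $T\subseteq V(G)$ be a set of *terminals*. A *tour* is a closed walk visiting every terminal. We write $\mathrm{OPT}$ for the length of a shortest tour.

**Theorem (Le [18]).** *Fix a graph $H$ and $\varepsilon\in(0,1)$. There is a deterministic polynomial-time algorithm that, given an edge-weighted $H$-minor-free graph and a set of terminals, finds a tour of length at most $(1+\varepsilon)\mathrm{OPT}$.*

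### Previous proofs

Le follows Klein's framework [16]: find a light spanner for the terminals, contract a few of its edges to reduce the treewidth, and apply dynamic programming. His spanner has weight $O_H(\mathrm{poly}(1/\varepsilon)\log|T|)\cdot\mathrm{OPT}$. It combines the path separators of Abraham and Gavoille [1] with a four-phase hierarchical clustering and a credit scheme, which descend from [9, 6] and were developed further in [20]. The contraction step is the theorem of Demaine, Hajiaghayi and Kawarabayashi [12].

Cohen-Addad, Filtser, Klein and Le [10] built on this proof to remove the logarithm, obtaining running time $2^{O_H(\mathrm{poly}(1/\varepsilon))}n^{O(1)}$. Recently, Le [19] gave a stochastic embedding into treewidth $O_H(\log n/\varepsilon)$, which yields randomized schemes for this and many other problems.

Each of [1, 10, 12, 19] relies on the graph minor structure theorem. I know of no earlier proof that avoids it, even when every vertex is a terminal.

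### What is new

We keep Klein's framework and prove every step from scratch.

1. **A short lightness argument.** Lemma 3 replaces the clustering and credit scheme by one pruning step and one exchange step in a tree. It gives a spanner of weight $O_{H,\varepsilon}(\mathrm{OPT})$, with no logarithm.
2. **A direct construction of hubs.** Up to constants, Lemma 1 is known: it follows from Bourneuf and Pilipczuk [7], who build on buffered cop decompositions [8, 13]. We reuse the ideas of cop decompositions [4], distance vectors [2] and buffers [8], but need only a recursion with two rules and a lexicographic count.
3. **No contraction decomposition theorem.** Since the spanner loses no logarithm, the contraction step can afford one. The elementary separator argument of Alon, Seymour and Thomas [3] then suffices. Using separators with contractible parts for TSP goes back to [15, 14].

The dynamic program is the rank-based method of [5, 11]. We include its proof as well.

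For $h=\max(4,|V(H)|)$, the running time is $n^{(h/\varepsilon)^{O(h)}}$ times a polynomial in the input size. The exponent is thus polynomial in $1/\varepsilon$, with degree depending on $H$. Section 7 makes the degree independent of $H$, as in [18], at the price of citing [1, 12].

## 2. Preliminaries

Put $q=\lceil160/\varepsilon\rceil$. We will obtain ratio $1+7\varepsilon$, which suffices after rescaling $\varepsilon$. The input graph has no $K_h$ minor.

We write $\|F\|$ for the number of edges of a graph $F$, and $N(K)$ for the set of vertices outside $K$ with a neighbour in $K$. A vertex set is *connected* if it induces a connected graph. Logarithms are binary.

**Unit lengths.** Let $n$ be the number of vertices and $D$ the largest distance between two terminals. We may assume $0<D<\infty$, and clearly $D\le\mathrm{OPT}$. Delete the edges longer than $D$ and keep the component containing $T$.

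Put $\eta=\varepsilon D/n^3$. Replace each edge of length $w$ by a path of $qh(\lfloor w/\eta\rfloor+1)$ edges, each of length $\eta/(qh)$. This lengthens each original edge, by at most $\eta$. Some optimal tour consists of at most $n$ simple paths, so the optimum grows by a factor of at most $1+\varepsilon$. Conversely, a tour in the new graph gives a tour in the old graph that is no longer. Since $h\ge4$, subdividing creates no $K_h$ minor.

After rescaling, we may therefore assume:

> $G$ is connected and $K_h$-minor-free, has $\mathrm{poly}(nh/\varepsilon)$ vertices and unit edge lengths, and distinct terminals are at distance at least $qh$.

Its metric is denoted by $d$. It remains to achieve ratio $1+3\varepsilon$ in this graph, since $(1+\varepsilon)(1+3\varepsilon)\le1+7\varepsilon$.

**Frames.** A *frame* $(K;B_1,\dots,B_j)$ consists of disjoint nonempty connected vertex sets such that the $B_i$ are pairwise adjacent and $N(K)\subseteq B_1\cup\dots\cup B_j$. We call $K$ its *region*, and we allow $j=0$. The excluded minor is used only through the following fact:

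$$\text{if every }B_i\text{ is adjacent to }K,\text{ then }j\le h-2. \tag{1}$$

Indeed, contracting the $j+1$ sets gives a complete graph.

## 3. Hubs

Put $m=2hq+h$ and $A=2h(m+1)^h$.

**Lemma 1.** *Let $\delta$ be a positive multiple of $2h$. In polynomial time we can give each vertex $v$ at most $A$ vertices, its* hubs*, all within distance $(q+1)\delta$ of $v$, so that any $u,v$ with $d(u,v)\le q\delta$ have a common hub $p$ satisfying*
$$d(u,p)+d(p,v)\le d(u,v)+\delta .$$

**Proof.** Put $\gamma=\delta/(2h)$, so that $m\gamma=q\delta+h\gamma\le(q+1)\delta$. A path *through $K$* is a path whose vertices, except the last, all lie in $K$.

Start from the frame with region $V(G)$ and an empty list. At a frame $(K;B_1,\dots,B_j)$, make one of two moves.

- **Add.** If every $B_i$ is adjacent to $K$, pick a root $r\in K$. Let $Y$ consist of $r$ and, for each $i$, a shortest path in $G[K]$ from $r$ to a neighbour of $B_i$. Remove $Y$ from the region and append it to the list as $B_{j+1}$. We call $Y$ a *skeleton* and $G[K]$ its *domain*.
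- **Drop.** Otherwise, pick a $B_i$ not adjacent to $K$. Grow $B_{i+1},\dots,B_j$ into $K$ by $\gamma$ rounds of breadth-first search, keeping them disjoint and connected. They absorb exactly the vertices of $K$ that reach them by a path through $K$ of length at most $\gamma$. Delete $B_i$ from the list and renumber.

Recurse separately on each component of what remains of $K$, with its own copy of the new list. Each recursive call is again a frame, and by (1) a list never has more than $h-1$ sets.

Along a branch, every Add removes a vertex and there are no more Drops than Adds. Regions at the same depth are disjoint. So the recursion has polynomial size.

The *portals* of a skeleton are its vertices whose distance from the root, in the domain, is divisible by $\gamma$. A portal is a hub of $v$ if $v$ lies in its domain and is within distance $m\gamma$ of it there.

*Common hubs.* A listed set grows only when its index falls, so it grows at most $h-2$ times. Each of its vertices is therefore within $h\gamma$ of a portal of its skeleton, in that skeleton's domain.

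Let $Q$ be a shortest $u$–$v$ path, of length at most $q\delta$. Follow the recursion while $Q$ lies in the region. At some move, a vertex $z$ of $Q$ first joins a listed set. The domain of that set's skeleton contains $Q$ and a path of length at most $h\gamma$ from $z$ to a portal $p$. Then $p$ is a hub of both $u$ and $v$, and the detour through $p$ costs at most $2h\gamma=\delta$.

*Counting hubs.* Fix $v$. A skeleton consists of at most $h$ shortest paths from its root. Each carries at most $2m+1$ hubs of $v$, because the distances from the root to a hub and to $v$ differ by at most $m\gamma$. It suffices to show that at most $(m+1)^{h-1}$ skeletons supply a hub to $v$.

Follow the branch on which $v$ lies in the region. For $1\le a\le h-1$, let $\ell_a$ be the least length of a path through $K$ from $v$ to $B_a\cup\dots\cup B_j$, or $\infty$ if there is none. Put
$$x_a=\min\{m+1,\lceil\ell_a/\gamma\rceil\}.$$
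Then $1\le x_1\le\dots\le x_{h-1}\le m+1$.

Consider a move that adds or drops the set with index $i$, and after which $v$ is still in a region. All vertices removed from $K$ join sets whose new index is at least $i$.

For $a<i$, take a path attaining $\ell_a$ and stop it at its first removed vertex, if it has one. If it has none, it ends in a set adjacent to $K$, which is not dropped and still has index at least $a$. Hence $x_1,\dots,x_{i-1}$ do not increase. There are two cases.

- Suppose $x_i=m+1$ before the move. Then $x_i,\dots,x_{h-1}$ are all maximal, so no coordinate increases. Every Add is of this kind. If the new skeleton supplies a hub to $v$, then $x_i\le m$ afterwards.
- Suppose $x_i\le m$. Then the move is a Drop. A path attaining $\ell_i$ ends in $B_{i+1}\cup\dots\cup B_j$, since $B_i$ is not adjacent to $K$. Its last $\gamma$ vertices in $K$ are absorbed. So $\ell_i$ falls by at least $\gamma$, and $x_i$ decreases.

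Thus the vector $x$ never increases lexicographically. It decreases whenever a skeleton supplies a hub, except possibly at the final move, which removes $v$. Since $x$ takes at most $(m+1)^{h-1}$ values, the bound follows. ∎

## 4. A light spanner

Take a minimum spanning tree of the metric $(T,d)$ and replace its edges by shortest paths. This gives a connected subgraph $S_0$ that contains $T$ and has $\|S_0\|\le\mathrm{OPT}$.

For $i=0,1,2,\dots$, put $\delta_i=2^{i+1}h$ and perform the following round.

1. Choose a maximal set $T_i\subseteq T$ whose pairwise distances exceed $5\delta_i$.
2. Call a pair $u,v\in T_i$ *bad* if $d(u,v)\le q\delta_i$ and $d_{S_i}(u,v)>d(u,v)+10\delta_i$. Let $U_i$ be the set of terminals that belong to a bad pair.
3. Apply Lemma 1 with $\delta=\delta_i$. Form $S_{i+1}$ from $S_i$ by adding a shortest path from each $u\in U_i$ to each of its hubs.

After $O(\log|V(G)|)$ rounds, $T_i$ is a single terminal and nothing changes any more. Let $S$ be the final graph. By Lemma 1, every bad pair of round $i$ satisfies
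$$d_{S_{i+1}}(u,v)\le d(u,v)+\delta_i. \tag{2}$$

**Lemma 2.** *All terminals $s,t$ satisfy $d_S(s,t)\le(1+\varepsilon)d(s,t)$.*

**Proof.** Use induction on $\ell=d(s,t)$. If $s\ne t$, then $\ell\ge qh=q\delta_0/2$, so some $i\ge0$ has $q\delta_i/4<\ell\le q\delta_i/2$.

Choose $u,v\in T_i$ within $5\delta_i$ of $s,t$ respectively. Then $d(u,v)\le\ell+10\delta_i\le q\delta_i$. Whether or not this pair is bad, $d_S(u,v)\le\ell+20\delta_i$.

Since $5\delta_i<\ell$, induction bounds each of $d_S(s,u)$ and $d_S(v,t)$ by $10\delta_i$. Hence $d_S(s,t)\le\ell+40\delta_i\le(1+\varepsilon)\ell$. ∎

To bound $\|S\|$ we use the following potential, which the algorithm never computes:

> $\Lambda_i$ is the least number of edges in a connected subgraph of $S_i$ that comes within $S_i$-distance $\delta_i$ of every terminal.

Clearly $\mathrm{OPT}\ge\Lambda_0\ge\Lambda_1\ge\dots\ge0$. The next lemma says that an expensive round forces a large drop in the potential. Put $c=\lceil\log(q+8)\rceil$.

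**Lemma 3.** $\ \delta_i|U_i|\le9q\,(\Lambda_i-\Lambda_{i+c})$.

**Proof.** Write $\delta=\delta_i$ and $\lambda=(q+6)\delta$, and assume $U_i\neq\emptyset$. We shorten a tree attaining $\Lambda_i$, first by pruning it and then by exchanging parts of it for shortcuts.

*Pruning.* Root the tree. Let $\Gamma$ be the subtree consisting of the root and all vertices that have a descendant $\delta$ levels below them. Let $b$ be the number of non-root leaves of $\Gamma$. At least $\delta$ edges were removed below each such leaf, so
$$\|\Gamma\|\le\Lambda_i-b\delta.$$

Every removed vertex is within $\delta$ of $\Gamma$. So for each terminal $t$ we can fix a vertex $t'$ of $\Gamma$ with $d_{S_i}(t,t')\le2\delta$. The vertices $u'$, for $u\in U_i$, are pairwise more than $\delta$ apart.

For each $u\in U_i$, choose a bad pair $u,v$. Put $u''=v'$ and $\lambda_u=d(u,v)+6\delta\le\lambda$. The definition of a bad pair and (2) give
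$$d_\Gamma(u',u'')>\lambda_u,\qquad d_{S_{i+1}}(u',u'')\le\lambda_u-\delta. \tag{3}$$

*Choosing shortcuts that do not interfere.* Call the root of $\Gamma$ and its vertices of degree other than two *corners*. They divide $\Gamma$ into at most $2b$ paths. Call $u\in U_i$ *clean* if no corner is within $\Gamma$-distance $\lambda$ of $u'$. A path of length $\lambda$ contains at most $q+7$ of the vertices $u'$. So at most $4b(q+7)\le9qb$ members of $U_i$ are not clean.

For clean $u$, let $I_u$ be the ball of radius $\lambda$ around $u'$ in $\Gamma$. It is a path without corners. Any vertex lies in at most $2q+13$ of these balls, since their centres lie on a common path of length at most $2\lambda$.

For distinct clean $u,v$, draw an arc $u\to v$ if $u'$ or $u''$ lies in $I_v$. Out-degrees are at most $4q+26$, so every nonempty subgraph has a vertex of total degree at most $8q+52<9q$. Repeatedly select such a vertex and discard its neighbours. This gives an independent set $J$ containing at least a $1/(9q)$ fraction of the clean terminals. Therefore
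$$|U_i|\le9q\,(b+|J|). \tag{4}$$

*Exchanging.* Starting from $\Gamma$, process each $u\in J$ in turn. Take the path from $u'$ to $u''$ in the current tree. Delete its first $\lambda_u$ edges and the vertices between them, and insert an artificial edge $u'u''$.

To see that this is valid, note that by independence no earlier artificial edge has an end in $I_u$. By (3), the path therefore has more than $\lambda_u$ edges, and its first $\lambda_u$ edges run along $I_u$. The deleted vertices have degree two, so the result is a tree. Again by independence, no vertex $v'$ or $v''$ with $v\in J$ is deleted.

Finally, replace each artificial edge by a shortest path in $S_{i+1}$. By (3), each exchange saves at least $\delta$ edges. We obtain a connected subgraph of $S_{i+1}$ with at most $\Lambda_i-\delta(b+|J|)$ edges.

Every vertex deleted from $\Gamma$ is within $\Gamma$-distance $\lambda$ of a surviving vertex $u'$. So every terminal is within $S_i$-distance $2\delta+\lambda=(q+8)\delta\le\delta_{i+c}$ of this subgraph. Hence $\Lambda_{i+c}\le\Lambda_i-\delta(b+|J|)$, and (4) completes the proof. ∎

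Round $i$ adds at most $A(q+1)\delta_i|U_i|$ edges. The sum $\sum_i(\Lambda_i-\Lambda_{i+c})$ telescopes to at most $c\cdot\mathrm{OPT}$. Thus
$$\|S\|\le\beta\cdot\mathrm{OPT},\qquad\text{where }\ \beta=1+9cq(q+1)A=(h/\varepsilon)^{O(h)}. \tag{5}$$

## 5. Contracting to logarithmic treewidth

Fix an integer $k\ge1$. Lemmas 4 and 5 are the argument of Alon, Seymour and Thomas [3], with trees and single vertices counted separately.

**Lemma 4.** *Let $F$ be a connected graph with at most $\nu$ vertices, and let $A_1,\dots,A_j$ be nonempty vertex sets, with $j\le h$. In polynomial time we can find either*

- *a tree with at most $\nu/k$ edges that meets every $A_a$, or*
- *a set $Y$ of at most $hk$ vertices such that no component of $F-Y$ meets every $A_a$.*

**Proof.** If $j=0$, take a one-vertex tree. Otherwise define
$$f_1(v)=d_F(v,A_1),\qquad f_{a+1}(v)=\min_{u\in A_{a+1}}\bigl(f_a(u)+d_F(u,v)\bigr).$$
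So $f_a(v)$ is the least length of a walk that visits $A_1,\dots,A_a$ in order and ends at $v$. Put $r=\lfloor\nu/k\rfloor$. If $f_j(v)\le r$ for some $v$, the corresponding walk contains the required tree.

Otherwise, consider the sets $Y_t=\{v:f_a(v)=t\text{ for some }a\}$ for $t=0,\dots,r$. One of them has size at most $j\nu/(r+1)\le hk$. Let $C$ be a component of $F-Y_t$ for this $t$.

Each $f_a$ changes by at most one along an edge. So on $C$ it is either always below $t$ or always above $t$. Moreover, $f_1=0$ on $A_1$, and $f_{a+1}\le f_a$ on $A_{a+1}$. If $C$ met every $A_a$, induction would give $f_j<t\le r$ on $C$, a contradiction. ∎

**Lemma 5.** *Let $F$ be a connected $K_h$-minor-free graph with $\nu$ vertices, and let $W\subseteq V(F)$. In polynomial time we can find at most $h$ trees, each with at most $\nu/k$ edges, and at most $h^2k$ extra vertices, such that deleting all these vertices leaves no component containing more than half of $W$.*

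**Proof.** Assume $W\neq\emptyset$. Call a set *heavy* if it contains more than half of $W$. Call it *cheap* if it has at most $hk$ vertices, or lies in a tree we have found with at most $\nu/k$ edges.

We maintain a frame in which $K$ is heavy and every $B_i\cap N(K)$ is cheap. Start with $K=V(F)$ and an empty list.

Discard the sets $B_i$ not adjacent to $K$, so that $j\le h-2$ by (1). Apply Lemma 4 to $F[K]$ and the sets $A_i=K\cap N(B_i)$. Let $Y$ be the cheap vertex set it returns.

If $F[K\setminus Y]$ has no heavy component, stop. The set $N(K)\cup Y$ is a union of at most $h$ cheap sets. Deleting it leaves no heavy component inside $K$, and none outside $K$ because $K$ is heavy.

Otherwise, let $C$ be the heavy component. If Lemma 4 returned a tree, continue with $(C;B_1,\dots,B_j,Y)$.

If it returned the second alternative, some $B_i$ is not adjacent to $C$. Replace $B_i$ by the component $B$ of $F[B_i\cup(K\setminus C)]$ that contains $B_i$. Replace $K$ by the component $K'$ of $F[K\setminus B]$ that contains $C$. A vertex of $K'$ adjacent to $B$ must lie in $C$, since otherwise it would belong to $B$. Hence
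$$B\cap N(K')\subseteq B\cap N(C)\subseteq Y,$$
and the invariant holds.

In the first case the region loses $Y$, and in the second it loses $A_i$. So we stop within $\nu$ steps. ∎

**Lemma 6.** *Let $S$ be a connected $K_h$-minor-free graph with $\nu\ge2$ vertices. In polynomial time we can find a set $X$ of at most $(4h\nu/k)\log\nu$ edges, and a tree decomposition of the contracted graph $S/X$ with bags of size at most $8h^2k+2h\log\nu$.*

**Proof.** Put $s=h^2k$. We recurse on connected sets $K$, starting with $V(S)$. Let $Z(K)$ be the set of vertices of $N(K)$ that lie in no tree chosen at a proper ancestor of $K$. We maintain $|Z(K)|\le4s$.

If $|K|\le4s$, put $R=K$. Otherwise, apply Lemma 5 twice to $S[K\cup Z(K)]$, once with $W=K$ and once with $W=Z(K)$. This chooses at most $2h$ trees, each with at most $2|K|/k$ edges, and at most $2s$ extra vertices. Let $R$ be the set of vertices of $K$ deleted in either application.

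Give $K$ the bag $N(K)\cup R$, and recurse on the components $K'$ of $S[K\setminus R]$. Since $N(K')\subseteq N(K)\cup R$, these bags form a tree decomposition of $S$.

The first application gives $|K'|\le|K|/2$. Each vertex of $Z(K')$ is either one of the extra vertices or an undeleted vertex of $Z(K)$. Those of the latter kind lie in the same component as $K'$ in the second application. So $|Z(K')|\le2s+|Z(K)|/2\le4s$, as required.

Let $X$ be the set of edges of all chosen trees. Trees are chosen at no more than $\log\nu$ depths, and the sets $K$ at one depth are disjoint. This gives the bound on $|X|$.

Each bag is covered by $8s$ vertices together with the at most $2h\log\nu$ trees chosen at its node and at the ancestors of that node. Contracting $X$ turns each of these trees into a single vertex. ∎

## 6. Finding the tour

**Lemma 7 (after [5, 11]).** *Given a connected graph with terminals and a tree decomposition with bags of size at most $t$, a shortest tour can be found in time $2^{O(t)}$ times a polynomial.*

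**Proof.** Assume there are at least two terminals. Call a multiset of edges a *solution* if it is connected, covers the terminals and has all degrees even. By Euler's theorem, solutions correspond to tours. A shortest solution uses each edge at most twice.

Add a fixed terminal $\rho$ to every bag. By duplicating bags, make the decomposition tree rooted and binary, and assign each edge to its own leaf, whose bag contains both its ends. A node with bag $B$ splits the edges into *inner* edges, assigned within its subtree, and *outer* edges. Only vertices of $B$ meet both kinds.

A multiset $x$ of inner edges is *admissible* if:

- each of its components meets $B$;
- its odd-degree vertices lie in $B$;
- it covers every terminal outside $B$ that meets an inner edge.

A *state* is a pair $(O,\chi)$, where $O\subseteq B$ and $\chi:B\to\{0,1,2\}$ is nonzero on terminals and has $\chi(\rho)=1$. Put $f_x(O,\chi)=1$ if $x$ is admissible, $O$ is its set of odd-degree vertices, and $\chi$ is constant and nonzero on the bag vertices of each component of $x$. Otherwise put $f_x(O,\chi)=0$.

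Define admissibility and $f_y$ in the same way for multisets $y$ of outer edges. We claim that
$$x+y\text{ is a solution}\iff\sum_{(O,\chi)}f_x(O,\chi)\,f_y(O,\chi)\text{ is odd}. \tag{6}$$

Both sides fail unless $x$ and $y$ are admissible and have the same odd-degree vertices. In that case, let $p$ be the number of components of the graph formed by $x+y$ and all terminals. Each of them meets $B$. If $z$ vertices of $B$ lie outside this graph, the sum equals $2^{p-1}3^z$. It is odd exactly when $p=1$, which proves (6).

Now process the nodes bottom-up, keeping a list at each. The candidates at a leaf are zero, one or two copies of its edge, or just the empty multiset if it has no edge. At other nodes, they are the sums of one kept multiset from each child.

Scan the candidates in order of increasing length. Keep $x$ only if $f_x$ is not in the $\mathbb F_2$-span of the vectors already kept. There are at most $6^{t+1}$ states, so at most that many candidates are kept.

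Suppose $x$ is discarded and $x+y$ is a solution. Then $f_x$ is a sum of kept vectors $f_{x'}$, each with $x'$ no longer than $x$. By (6), one of the multisets $x'+y$ is a solution. Making these replacements bottom-up in a shortest solution shows that the list at the root contains a shortest solution. ∎

**Proof of the Theorem.** Build $S$ as in Section 4. It is connected, so by (5) it has $\nu\le2\beta\cdot\mathrm{OPT}$ vertices. Apply Lemma 6 with $k=\lceil(8h\beta/\varepsilon)\log\nu\rceil$. Then $|X|\le\varepsilon\cdot\mathrm{OPT}$, and the bags have size $O((h^3\beta/\varepsilon)\log\nu)$.

By Lemma 2, $S$ has a tour of length at most $(1+\varepsilon)\mathrm{OPT}$. So does $S/X$, with the images of $T$ as terminals. Lemma 7 finds such a tour in time $\nu^{O(h^3\beta/\varepsilon)}=n^{(h/\varepsilon)^{O(h)}}$.

Regard the edges of this tour as edges of $S$. In each component $C$ of $(V(S),X)$ that the tour visits, an even number of vertices have odd degree. Pair them up by paths in $C$. Add one copy of each edge of $C$ that is used by an odd number of these paths, and two copies of every other edge of $C$.

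The resulting multiset is connected, covers $T$ and has all degrees even. Its Euler tour has length at most
$$(1+\varepsilon)\mathrm{OPT}+2|X|\le(1+3\varepsilon)\mathrm{OPT}.\qquad∎$$

## 7. Complements

Nothing in this section is needed for the Theorem.

**Weighted subset spanners.** In the original weighted graph, keep the edges whose subdividing paths lie wholly in $S$. Add a shortest path for each pair of terminals at distance at most $D/n^2$, at total cost at most $D$. For every other pair, rounding added at most $n\eta=\varepsilon D/n^2$ to the distance.

This subgraph preserves all terminal distances within a factor $(1+\varepsilon)^2$. Since $\mathrm{OPT}$ is at most twice the weight of a minimum Steiner tree, the subgraph weighs at most $(h/\varepsilon)^{O(h)}$ times as much as that tree. Sections 2–4 thus also reprove the existence of subset spanners of constant lightness [10], and give the spanner of [18] without its factor $\log|T|$. The degree in $1/\varepsilon$ depends on $H$ here.

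**Sharper running times.** The theorem of [12] states that, for any $k$, the edges of a $K_h$-minor-free graph can be partitioned in polynomial time into $k$ sets, such that contracting any one set gives treewidth $O_h(k)$. Use it in place of Lemma 6, with $k=\lceil\beta/\varepsilon\rceil$ and $X$ the smallest set. A tree decomposition of width $O_h(k)$ can be found in time $2^{O_h(k)}\nu$ by [17]. The total time becomes $2^{O_h(\beta/\varepsilon)}\,\mathrm{poly}(n/\varepsilon)$, which is an efficient PTAS.

To recover exactly the running time of [18], use also the theorem of [1]. It finds in polynomial time a sequence of families of paths, $O_h(1)$ paths in all, whose deletion leaves components with at most half the vertices. Each family consists of shortest paths in the graph left after deleting the earlier families.

Apply this recursively. Treat each path as a skeleton rooted at one end, whose domain is the graph in which it is shortest, and define portals and hubs as before. Each vertex lies in $O_h(\log|V(G)|)$ domains, and each path $Q$ lies in the domain of the first family that meets it. So Lemma 1 holds with $A=O_h(q\log|V(G)|)$. Section 4, unchanged, gives $\beta=O_h(cq^3\log|V(G)|)$. The running time above is then $n^{O_H(\mathrm{poly}(1/\varepsilon))}$, with degree independent of $H$.
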